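\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\alphacyc}{\alpha^{\mathrm{cyc}}}
\newcommand{\betacyc}{\beta^{\mathrm{cyc}}}
\DeclareMathOperator{\mob}{M\ddot{o}b}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{Enumeration of cyclic permutations according to descent set by a fixed-point argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using a sorting map on permutations, we give a short, self-contained proof of the four identities of Elizalde and Troyka that relate the descent sets of cycles to those of all permutations. Each word of length $n$ defines such a map. Its $n$th iterate is constant if the word is primitive, and it has no fixed point otherwise. The identities follow from counting fixed points in two ways. The proof needs no necklaces, Lyndon words or symmetric functions, and it does not use the theorem of Gessel and Reutenauer.
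\end{abstract}

\section{Introduction}

Descents are read from the one-line notation of a permutation, where its cycles are hard to see. The standard tool for handling both at once is a bijection of Gessel and Reutenauer~\cite{GR} between words and multisets of primitive necklaces. It is related to the work of Diaconis, McGrath and Pitman~\cite{DMP} on riffle shuffles, and it underlies Stanley's enumeration of alternating cycles~\cite{StanleyAlt}. Variants were later found by Steinhardt~\cite{Steinhardt} and by Gessel, Restivo and Reutenauer~\cite{GRR}, and a refinement was recently given by Adin, Elizalde, Gessel and Roichman~\cite{AEGR}.

Elizalde and Troyka~\cite{ET} deduced from the Gessel--Reutenauer theorem a formula for the number of $n$-cycles with a given descent set, together with three equivalent identities. The case of the theorem that they need concerns a single cycle. Crochemore, D\'esarm\'enien and Perrin~\cite{CDP} treated this case on its own, identifying it with the Burrows--Wheeler transform. Combining their treatment with the deduction in~\cite{ET} gives the simplest earlier proof that we know. It rests on a bijection between cycles and primitive necklaces, built by sorting the rotations of a word lexicographically.

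We replace the construction and inversion of this bijection by an elementary principle: \emph{a map with a constant iterate has exactly one fixed point}. Apart from this, we use only inclusion--exclusion and the defining property of the M\"obius function.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:main} states the four identities, reduces them to one, and proves that one. In Section~\ref{sec:earlier} we compare the argument with earlier ones and give the sources of its ingredients.

\section{Notation and definitions}\label{sec:notation}

We follow the notation of~\cite{ET}. For $n\ge1$, write $S_n$ for the set of permutations of $[n]=\{1,\dots,n\}$ and $C_n$ for the set of $n$-cycles among them. The descent set of $\pi\in S_n$ is $D(\pi)=\{i\in[n-1]:\pi(i)>\pi(i+1)\}$.

\begin{defn}
For $I\subseteq[n-1]$, the numbers of $\pi\in S_n$ with $D(\pi)\subseteq I$ and with $D(\pi)=I$ are denoted by $\alpha_n(I)$ and $\beta_n(I)$, respectively. The corresponding numbers for $\pi\in C_n$ are $\alphacyc_n(I)$ and $\betacyc_n(I)$.
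\end{defn}

By inclusion--exclusion,
\begin{equation}\label{eq:IE}
\beta_n(I)=\sum_{J\subseteq I}(-1)^{|I|-|J|}\alpha_n(J),
\qquad
\betacyc_n(I)=\sum_{J\subseteq I}(-1)^{|I|-|J|}\alphacyc_n(J).
\end{equation}
Put $(I,n)=\gcd(I\cup\{n\})$ and $I/d=\{i/d: i\in I,\ d\mid i\}$. The M\"obius function $\mob$ is characterized by the property that $\sum_{d\mid s}\mob(d)$ is $1$ for $s=1$ and $0$ for $s>1$.

\begin{defn}
Given $I\subseteq[n-1]$, cut the list $1,2,\dots,n$ after each element of $I$. Call the pieces \emph{blocks}, number them from left to right, and let $b(x)$ be the number of the block containing $x$. Let $W_n(I)$ be the set of rearrangements of the word $b(1)b(2)\cdots b(n)$.
\end{defn}

We have $D(\pi)\subseteq I$ exactly when $\pi$ increases on each block. Choosing such a $\pi\in S_n$ amounts to choosing which values go in each block. Recording the block of each value gives a word of $W_n(I)$, and so
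\begin{equation}\label{eq:words}
|W_n(I)|=\alpha_n(I).
\end{equation}

Subscripts of a word $w=w_1\cdots w_n$ or a permutation $\sigma=\sigma_1\cdots\sigma_n$ are read modulo $n$. The residues $m$ such that $w_{i+m}=w_i$ for all $i$ form a subgroup of $\ZZ/n\ZZ$, whose order we denote by $s(w)$. We call $w$ \emph{primitive} if $s(w)=1$. For $d\mid n$, the word $w$ is a $d$th power $u^d=uu\cdots u$ if and only if this subgroup contains $n/d$, that is, if and only if $d\mid s(w)$.

\section{The main theorem}\label{sec:main}

\begin{thm}[{\cite[Thm.\ 3.1]{ET}}]\label{main}
For all $n\ge1$ and $I\subseteq[n-1]$,
\begin{itemize}
\item[(a)] $\displaystyle \alpha_n(I)=\sum_{d\mid(I,n)}\frac nd\,\alphacyc_{n/d}(I/d)$;
\item[(b)] $\displaystyle \alphacyc_n(I)=\frac1n\sum_{d\mid(I,n)}\mob(d)\,\alpha_{n/d}(I/d)$;
\item[(c)] $\displaystyle \betacyc_n(I)=\frac1n\sum_{d\mid n}\mob(d)\,(-1)^{|I|-|I/d|}\,\beta_{n/d}(I/d)$;
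\item[(d)] $\displaystyle \beta_n(I)=\sum_{d\mid n}(-1)^{|I|-|I/d|}\,\frac nd\,\betacyc_{n/d}(I/d)$.
\end{itemize}
\end{thm}

We begin by reducing the theorem to part (b).

\begin{prop}\label{reduction}
If (b) holds for all $n$ and $I$, then so do (a), (c) and (d).
\end{prop}

\begin{proof}
Substituting (b) into the right side of (a) gives
\[
\sum_{d,e\,:\;de\mid(I,n)}\mob(e)\,\alpha_{n/(de)}\bigl(I/(de)\bigr)
=\sum_{c\mid(I,n)}\alpha_{n/c}(I/c)\sum_{e\mid c}\mob(e)=\alpha_n(I).
\]
Next, for $d\mid n$, the sets $J\subseteq I$ with $d\mid(J,n)$ are the sets $dK$ with $K\subseteq I/d$. By~\eqref{eq:IE},
\[
\sum_{\substack{J\subseteq I\\ d\mid(J,n)}}(-1)^{|I|-|J|}\alpha_{n/d}(J/d)
=\sum_{K\subseteq I/d}(-1)^{|I|-|K|}\alpha_{n/d}(K)
=(-1)^{|I|-|I/d|}\beta_{n/d}(I/d),
\]
and the same holds for $\alphacyc$ and $\betacyc$. Hence substituting (b) and (a) into~\eqref{eq:IE} gives (c) and (d), respectively.
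\end{proof}

\begin{defn}
For a word $w$ of length $n$ over the positive integers, define $T_w\colon S_n\to S_n$ as follows. The permutation $\tau=T_w\sigma$ ranks the positions $i$ by their letters $w_i$, breaking ties by the numbers $\sigma_{i+1}$:
\begin{equation}\label{eq:rule}
\tau_i<\tau_j\quad\Longleftrightarrow\quad
w_i<w_j,\ \text{ or }\ w_i=w_j\text{ and }\sigma_{i+1}<\sigma_{j+1}.
\end{equation}
\end{defn}

For example, if $w=12122$, then $T_w$ sends
\[
54321\mapsto24135\mapsto23154\mapsto13254\mapsto14253\mapsto14253.
\]

\begin{lem}\label{fixed}
The map $T=T_w$ has exactly one fixed point if $w$ is primitive, and none otherwise.
\end{lem}

\begin{proof}
Say that two permutations \emph{disagree at $(i,j)$} if their $i$th and $j$th entries are in opposite relative order. By~\eqref{eq:rule}, if $T\sigma$ and $T\sigma'$ disagree at $(i,j)$, then $w_i=w_j$ and $\sigma,\sigma'$ disagree at $(i+1,j+1)$. Thus, if $T^n\sigma$ and $T^n\sigma'$ disagree at $(i,j)$, then $w_{i+t}=w_{j+t}$ for $0\le t<n$, so $w$ is not primitive. For primitive $w$, it follows that $T^n$ is constant. Its value $\tau$ is a fixed point, since $T\tau=T(T^n\tau)=T^n(T\tau)=\tau$, and any fixed point $\sigma$ equals $T^n\sigma=\tau$.

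Now suppose that $0<m<n$ and $w_{i+m}=w_i$ for all $i$. If $T\sigma=\sigma$, then by~\eqref{eq:rule} the inequality $\sigma_i<\sigma_{i+m}$ is equivalent to $\sigma_{i+1}<\sigma_{i+1+m}$, so it holds for all $i$ or for none. But it is true when $\sigma_i=1$ and false when $\sigma_i=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reduction}, only (b) needs proof. We count the pairs $(w,\sigma)\in W_n(I)\times S_n$ with $T_w\sigma=\sigma$ in two ways.

First fix $\sigma$, and let $\pi$ be the cycle $(\sigma_1,\dots,\sigma_n)$, so that $\pi(\sigma_i)=\sigma_{i+1}$. List the positions $i$ in increasing order of $\sigma_i$. The equation $T_w\sigma=\sigma$ says that, along this list, the letters $w_i$ weakly increase, and the numbers $\pi(\sigma_i)$ increase within each run of equal letters. Since $b(1)\cdots b(n)$ is the only weakly increasing word in $W_n(I)$, the first condition means that $w_i=b(\sigma_i)$ for all $i$. The second then means that $\pi$ increases on each block. So $\sigma$ belongs to one pair if $D(\pi)\subseteq I$, and to none otherwise. Each $n$-cycle arises from $n$ permutations $\sigma$, so there are $n\,\alphacyc_n(I)$ pairs.

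Counting by $w$ instead, Lemma~\ref{fixed} gives one pair for each primitive word. Therefore
\[
n\,\alphacyc_n(I)=\sum_{w\in W_n(I)}\ \sum_{d\mid s(w)}\mob(d)
=\sum_{d\mid n}\mob(d)\cdot\#\{w\in W_n(I): w\text{ is a $d$th power}\}.
\]
There are no $d$th powers in $W_n(I)$ unless $d$ divides the size of every block, that is, unless $d\mid(I,n)$. In that case they are the words $u^d$ with $u\in W_{n/d}(I/d)$, and by~\eqref{eq:words} their number is $\alpha_{n/d}(I/d)$. This proves (b).
\end{proof}

\section{Relation to earlier proofs}\label{sec:earlier}

The intermediate fact that $n\,\alphacyc_n(I)$ counts the primitive words in $W_n(I)$ is due to Gessel and Reutenauer~\cite[Cor.\ 2.2]{GR}; see also~\cite[Thm.\ 1]{CDP}. The encoding $w_i=b(\sigma_i)$ is theirs as well, and for primitive $w$ the fixed point of $T_w$ turns out to be the lexicographic ranking of the rotations of $w$. What changes here is the proof of this fact.

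The bijective proof defines a map in each direction. One must check that sorting the rotations of a primitive word gives a cycle with descents in $I$ from which the word can be recovered. One must also check that every such cycle gives a primitive word, and that sorting the rotations of this word returns the cycle. In Section~\ref{sec:main}, existence and uniqueness both come from the constancy of $T_w^n$. The fixed point is never described, no two words are compared lexicographically, and there is no inverse map to verify. We have not found this fixed-point argument in the literature. It covers only single cycles, whereas~\cite{GR} treats every cycle type.

The passage to the four identities is also shorter. Elizalde and Troyka prove a cycle of four implications~\cite[Thm.\ 3.2]{ET}. Proposition~\ref{reduction} uses the same tools, but one inclusion--exclusion identity yields both (c) and (d).

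The remaining ingredients are known. Equation~\eqref{eq:words} and the M\"obius count of primitive words are classical. The map $T_w$ is one pass of a radix sort~\cite[Sec.\ 5.2.5]{Knuth}, and the idea that enough passes erase the initial order appears in Aldous and Diaconis's analysis of inverse riffle shuffles~\cite{AD}. Kufleitner~\cite{Kuf} uses repeated stable sorting to invert the Burrows--Wheeler transform. Finally, the second paragraph of the proof of Lemma~\ref{fixed} is a form of the usual argument for primitivity, as found for instance in Archer and Elizalde~\cite{AE}.

\end{document}
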